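\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ADM}{\mathrm{ADM}}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Distributional scalar curvature as a quadratic form]{Distributional scalar curvature as a quadratic form: Short proofs of positive mass and smoothing at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

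\begin{abstract}
We give short proofs of the theorems of Lee--Litzinger--Simon on $L^\infty\cap W^{1,n}$-metrics whose distributional scalar curvature is bounded below. At this regularity, curvature defines a quadratic form on $H^1$ which depends continuously on the metric. From this fact we derive the positive mass theorem with rigidity, and the rigidity of the torus, without Ricci flow. The smoothing theorem follows from the same fact and the monotonicity of the bottom of the spectrum of $-4\theta\Delta+\scal$ along the flow, by letting $\theta\to0$. No heat kernel estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

Two basic theorems limit the ways in which flat space can be deformed to have non-negative scalar curvature. The torus carries no metric of positive scalar curvature, by Schoen--Yau \cite{SYtorus} and Gromov--Lawson \cite{GL}. An asymptotically flat manifold of non-negative scalar curvature has non-negative ADM mass, by Schoen--Yau \cite{SY,Schoen} for $n\le7$ and by Witten \cite{Witten} for spin manifolds. In both cases the borderline metrics are flat.

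It is natural to ask how much regularity these statements require. Miao \cite{Miao} treated metrics with corners by mollification and conformal change, and McFeron--Sz\'ekelyhidi \cite{MS} treated them by Ricci flow. Lee--LeFloch \cite{LL} introduced a distributional scalar curvature and proved the positive mass theorem for spin metrics in $C^0\cap W^{1,n}$. Without the spin condition, Grant--Tassotti \cite{GT} proved the mass inequality in $C^0\cap W^{2,n/2}$, and Hafemann \cite{Haf} proved it in $C^0\cap W^{1,n}$, with rigidity in $W^{1,p}$ for $p>n$. Lee--Litzinger--Simon \cite{LLS} then obtained both the inequality and rigidity in the critical class $L^\infty\cap W^{1,n}$. Since then, Graf--Hafemann \cite{GH} have allowed non-smooth ends when $p>n$, and LeFloch \cite{LeF} has treated a larger class of three-dimensional metrics with spinors.

The purpose of this paper is to give simpler proofs of the three theorems of \cite{LLS}. All manifolds are connected, without boundary, and of dimension $n\ge3$.

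\begin{defn}\label{defn:metric}
A complete smooth metric $h$ has \emph{bounded geometry} if its injectivity radius is positive and each covariant derivative of its curvature, of order $k\geq0$, is bounded. We write $\tn$ for its connection. An \emph{$L^\infty\cap W^{1,n}$-metric} is a measurable metric $g$ with $\Lambda^{-1}h\le g\le\Lambda h$ almost everywhere for some $\Lambda$, and with $\tn g\in L^n(M,h)$.
\end{defn}

After one integration by parts, $\int\scal(g)\varphi\,d\vol_g$ involves only $g$ and $\tn g$. The resulting expression, recalled in Section~\ref{sec:form}, is denoted by $\scal_g[\varphi]$.

\begin{defn}[\cite{LL}]\label{defn:scal}
We say that $\scal(g)\ge\kappa$ \emph{in the distributional sense} if $\scal_g[\varphi]\ge\kappa\int\varphi\,d\vol_g$ whenever $0\le\varphi\in C_c^\infty(M)$.\footnote{Definition 1.3 of \cite{LLS} displays $d\vol_h$ here. The proof of Theorem 4.1 there uses $d\vol_g$, which is the choice that agrees with the classical notion for smooth $g$. For $\kappa=0$ there is no difference.}
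\end{defn}

Rigidity is expressed through the distance of De~Cecco--Palmieri, which is the Riemannian distance when $g$ is smooth.

\begin{defn}[\cite{DP}]\label{defn:dist}
Put $d_g=\lim_{p\to\infty}d_{g,p}$, where
\[
d_{g,p}(x,y)^{-1}=\inf\{\|\nabla u\|_{L^p(M,g)}:u\in\mathrm{Lip}(M),\ u(x)=0,\ u(y)=1\}.
\]
\end{defn}

As in \cite[Section 2]{MS}, a metric $g$ is \emph{asymptotically flat in $C^2_\delta$} if the complement of a compact set is diffeomorphic to the exterior of a ball in $\mathbb R^n$, and there $\partial^l(g_{jk}-\delta_{jk})=O(r^{-\delta-l})$ for $l\le2$. We normalize the mass by
\[
m_{\ADM}(g)=\lim_{r\to\infty}\int_{S_r}(\partial_jg_{jk}-\partial_kg_{jj})\nu^k\,dS.
\]

\begin{thm}[{\cite[Theorem 1.5]{LLS}}]\label{thm:PMT}
Let $3\le n\le7$. Let $g\in L^\infty\cap W^{1,n}_{\loc}$ be a metric on $M^n$ which, off a compact set, is smooth, has integrable scalar curvature, and is asymptotically flat in $C^2_\delta$ with $\delta>\frac{n-2}2$. If $\scal(g)\ge0$ in the distributional sense, then $m_{\ADM}(g)\ge0$. In the case of equality, $M$ is diffeomorphic to $\mathbb R^n$, $g$ is flat wherever it is smooth, and $(M,d_g)$ is isometric to Euclidean space.
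\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{LLS}}]\label{thm:torus}
If an $L^\infty\cap W^{1,n}$-metric $g$ on $\mathbb T^n$ has $\scal(g)\ge0$ in the distributional sense, then $(\mathbb T^n,d_g)$ is isometric to a flat torus.
\end{thm}

In both theorems, our isometry is a bi-Lipschitz map in $W^{2,n}_{\loc}$ which pulls the flat metric back to $g$ almost everywhere.

\begin{thm}[{\cite[Theorem 1.9]{LLS}}]\label{thm:smoothing}
Let $(M^n,h)$ have bounded geometry, and let $g_0$ be an $L^\infty\cap W^{1,n}$-metric with $\scal(g_0)\ge\kappa$ in the distributional sense. There are $\Lambda>1$ and smooth metrics $g_i$ of bounded geometry with
\[
\scal(g_i)\ge\kappa,\qquad\Lambda^{-1}g_0\le g_i\le\Lambda g_0,\qquad g_i\to g_0\ \text{in }W^{1,n}_{\loc}.
\]
If $g_0$ is continuous, then also $g_i\to g_0$ in $C^0_{\loc}$.
\end{thm}

In \cite{LLS}, Theorem~\ref{thm:smoothing} is proved first. Following \cite{JSZ,LS}, the scalar curvature of the Ricci--DeTurck flow is tested against a solution of the conjugate heat equation, which has to be controlled down to $t=0$. This takes Gaussian kernel bounds, space-time curvature estimates, and local $L^p$ and $W^{1,2}$ estimates. Theorem~\ref{thm:PMT} then requires the behavior of the mass along the flow and a limiting argument for $d_{g,p}$.

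We avoid all of these steps by testing the scalar curvature against squares. By the H\"older and Sobolev inequalities, $u\mapsto\scal_g[u^2]$ is a bounded quadratic form on $H^1$, and it is continuous in $g$. A bound of this kind also underlies the spinor argument of \cite{LL}. The error made in approximating $g$ can therefore be absorbed by \emph{any} positive multiple of the Dirichlet energy. We use this twice.

For Theorem~\ref{thm:smoothing}, the error is absorbed by the operator $-4\theta\Delta+\scal$. The bottom of its spectrum does not decrease along the flow, and letting $\theta\to0$ recovers the pointwise bound. On closed manifolds this monotonicity is due to Perelman \cite{Per} for $\theta=1$, and to Cao \cite{Cao} and Li \cite{Li} for $\theta<1$.

For Theorems~\ref{thm:PMT} and \ref{thm:torus}, the error is absorbed by the conformal Laplacian. This gives one inequality, which implies both that the mass is non-negative and that a borderline metric is critical for the Einstein--Hilbert action. The Bochner formula then produces flat coordinates. The outline is the classical one of Schoen--Yau \cite{SY} and Bartnik \cite{Bar}, and its first part was used for rough metrics in \cite{Miao,GT,Haf}. The continuity of the form lets us carry it out in the critical class, with no commutator estimate and no regularity theory for rough Ricci-flat metrics.

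\begin{rem}
Apart from standard analysis, we quote three results.
\begin{enumerate}
\item[(I)] For $3\le n\le7$, a smooth metric which is asymptotically flat in $C^2_\delta$, $\delta>\frac{n-2}2$, with integrable and non-negative scalar curvature, has $m_{\ADM}\ge0$ \cite{SY,Schoen,LP}.
\item[(II)] No smooth metric on $\mathbb T^n$ has positive scalar curvature \cite{SYtorus,GL}.
\item[(III)] The existence theory of Chu--Lee \cite{CL} for the flow, stated as Theorem~\ref{thm:CL}. It makes no assertion about scalar curvature.
\end{enumerate}
All three are also used in \cite{LLS}. Here Theorem~\ref{thm:PMT} uses only (I), Theorem~\ref{thm:torus} only (II), and Theorem~\ref{thm:smoothing} only (III).
\end{rem}

\subsection*{Organization of the paper}
The continuity of the curvature forms is proved in Section~\ref{sec:form}. In Section~\ref{sec:flow} we recall the flow and examine how it attains its initial value. Theorem~\ref{thm:smoothing} is proved in Section~\ref{sec:scalar}. Section~\ref{sec:rigid}, which depends only on Section~\ref{sec:form}, contains the proofs of Theorems~\ref{thm:PMT} and \ref{thm:torus}.

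\section{Distributional curvature: continuity estimates}\label{sec:form}

After multiplying $h$ by a large constant, we may assume that $|\Rm(h)|\le1$ and $\mathrm{inj}(h)\ge10$. Balls $B(x,r)$, Sobolev norms and integrals refer to $h$ unless another metric is indicated. We put $2^*=\frac{2n}{n-2}$ and $H^1=W^{1,2}$.

Let $\Psi^k_{ij}=\frac12g^{kl}(\tn_ig_{jl}+\tn_jg_{il}-\tn_lg_{ij})$ be the difference of the connections of $g$ and $h$. For smooth $g$,
\[
R_{ij}=\tilde R_{ij}+\tn_k\Psi^k_{ij}-\tn_i\Psi^k_{kj}+\Psi^k_{kl}\Psi^l_{ij}-\Psi^k_{il}\Psi^l_{kj}.
\]
For a function $\varphi$ and a symmetric contravariant $2$-tensor $S$, both smooth with compact support, consider
\begin{gather*}
\scal_g[\varphi]=\int g^{ij}R_{ij}\,\varphi\,d\vol_g,\qquad
\Ric_g[S]=\int R_{ij}S^{ij}\,d\vol_g,\\
\vol_g[\varphi]=\int\varphi\,d\vol_g.
\end{gather*}
Integrating the $\tn\Psi$ terms by parts puts each of these functionals in the form $\phi\mapsto\int(\sA_g\cdot\tn\phi+\sB_g\cdot\phi)$, where
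\begin{equation}\label{eqn:structure}
\sA_g=\alpha(g)*\tn g,\qquad\sB_g=\beta(g)*\tn g*\tn g+\gamma(g).
\end{equation}
The coefficients $\alpha,\beta,\gamma$ are smooth in $g$. They and their $g$-derivatives are bounded on $\{\Lambda^{-1}h\le g\le\Lambda h\}$, uniformly over $M$. For an $L^\infty\cap W^{1,n}$-metric we take these expressions as definitions. For $\scal_g$, this is the definition of \cite{LL}.

From now on $(\sA_g,\sB_g)$ denotes the coefficients of all three functionals together, and
\[
\rho(g,g')=\sup_{x\in M}\Big(\|\sA_g-\sA_{g'}\|_{L^n(B(x,1))}+\|\sB_g-\sB_{g'}\|_{L^{n/2}(B(x,1))}\Big).
\]
If $g=g'$ outside a compact set, differences such as $\scal_{g'}-\scal_g$ have compactly supported coefficients. They can then be applied to any smooth test function or tensor.

\begin{lma}\label{lma:form}
Suppose that $g=g'$ outside a closed set $K$, possibly $K=M$, and let $U$ be the $2$-neighborhood of $K$. For smooth functions $u,w$ and vector fields $X$, compactly supported if $K$ is not compact,
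\begin{align*}
|(\scal_{g'}-\scal_g)[uw]|&\le C\rho(g,g')\|u\|_{H^1(U)}\|w\|_{H^1(U)},\\
|(\Ric_{g'}-\Ric_g)[X\otimes X]|&\le C\rho(g,g')\|X\|^2_{H^1(U)},
\end{align*}
where $C=C(n,h)$. The first estimate also holds for $\vol$.
\end{lma}

\begin{proof}
Put $\sA=\sA_{g'}-\sA_g$ and $\sB=\sB_{g'}-\sB_g$. On a unit ball, H\"older's inequality gives
\begin{align*}
\int|\sA||\tn u||w|&\le\|\sA\|_{L^n}\|\tn u\|_{L^2}\|w\|_{L^{2^*}},\\
\int|\sB||u||w|&\le\|\sB\|_{L^{n/2}}\|u\|_{L^{2^*}}\|w\|_{L^{2^*}}.
\end{align*}
Apply the Sobolev inequality on the ball, sum over a cover of $K$ by unit balls with bounded overlap, and use Cauchy--Schwarz. The proof for $X$ is the same.
\end{proof}

We write $g_i\Rightarrow g$ if these metrics satisfy Definition~\ref{defn:metric} with a common $\Lambda$ and $\sup_x\|g_i-g\|_{W^{1,n}(B(x,1))}\to0$. Uniform convergence is not required.

\begin{lma}\label{lma:cont}
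If $g_i\Rightarrow g$, then $\rho(g_i,g)\to0$.
\end{lma}

\begin{proof}
Let $e_i=|\tn(g_i-g)|+|g_i-g|(1+|\tn g|)$. For every $L>0$,
\[
e_i\le|\tn(g_i-g)|+(1+L)|g_i-g|+C|\tn g|\,\mathbf 1_{\{|\tn g|>L\}}.
\]
Letting $i\to\infty$ and then $L\to\infty$, we get $\sup_x\|e_i\|_{L^n(B(x,1))}\to0$. By \eqref{eqn:structure},
\[
|\sA_{g_i}-\sA_g|\le Ce_i,\qquad|\sB_{g_i}-\sB_g|\le Ce_i(1+|\tn g|+|\tn g_i|),
\]
and H\"older's inequality finishes the proof.
\end{proof}

\section{Ricci flow smoothing: convergence to the initial metric}\label{sec:flow}

The Ricci--DeTurck $h$-flow is the equation $\partial_tg=-2\Ric(g)+\mathcal L_Wg$, where $W^k=g^{pq}\Psi^k_{pq}$. By \cite[Lemma 2.1]{Shi}, a solution which is uniformly equivalent to $h$ satisfies
\begin{equation}\label{eqn:RDF}
\partial_tg=g^{pq}\tn_p\tn_qg+O(1+|\tn g|^2).
\end{equation}

\begin{thm}[Chu--Lee \cite{CL}]\label{thm:CL}
There is $\e_0>0$, depending only on $n$, $\Lambda_0$ and the curvature bounds of $h$, with the following property. Suppose that $\Lambda_0^{-1}h\le g_0\le\Lambda_0h$ and $\|\tn g_0\|_{L^n(B(x,1))}\le\e_0$ for all $x$. Then there are $T\in(0,1]$, constants $\Lambda,C_k,C$, and a smooth Ricci--DeTurck $h$-flow $g(t)$ on $M\times(0,T]$ such that
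\begin{enumerate}
\item[(a)] $\Lambda^{-1}h\le g(t)\le\Lambda h$;
\item[(b)] $|\tn^kg(t)|\le C_kt^{-k/2}$ for all $k\ge1$;
\item[(c)] $g(t)\to g_0$ in $W^{1,n}_{\loc}$ as $t\to0$;
\item[(d)] $\int_{B(x,1)}|\tn g(t)|^n\le\int_{B(x,2)}|\tn g_0|^n+Ct$ for all $x$.
\end{enumerate}
\end{thm}

Items (a)--(c) are part of \cite[Theorem 1.1]{CL}. Item (d) is \cite[Lemma 2.3]{CL}, applied on $[s,T]$ with $s\to0$. The smallness assumed in that lemma is supplied by \cite[Theorem 1.1(b)]{CL} once $\e_0$ and $T$ are small.

We need to make (c) uniform over $M$. The tool is an $L^2$-continuity estimate in the spirit of Lamm--Simon \cite{LaS}.

\begin{lma}\label{lma:initial}
If $\tn g_0\in L^n(M)$, then $g(t)\Rightarrow g_0$ as $t\to0$. If $g_0$ is also continuous, then $g(t)\to g_0$ in $C^0_{\loc}$.
\end{lma}

\begin{proof}
Write $e=g(t)-g_0$ and $g(0)=g_0$. Given $\e>0$, we have $\|\tn g_0\|_{L^n(B(x,2))}\le\e$ for $x$ outside a compact set. For such $x$, item (d) gives $\|\tn e\|_{L^n(B(x,1))}\le2\e+(Ct)^{1/n}$. For the remaining $x$ we use (c). Hence $\sup_x\|\tn e\|_{L^n(B(x,1))}\to0$. Consequently
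\[
\sigma(r):=\sup\big\{\|\tn g(t)\|_{L^n(B(x,2r))}:x\in M,\ 0\le t\le\min(r^2,T)\big\},
\]
which is bounded for $r\le1$, tends to $0$ as $r\to0$.

Let $\eta$ be a cutoff supported in $B(x,2r)$, equal to $1$ on $B(x,r)$, with $|\tn\eta|\le C/r$. For $t\le\min(r^2,T)$, we use \eqref{eqn:RDF}, one integration by parts, and the boundedness of $e$ to get
\begin{align*}
\frac d{dt}\int\eta|e|^2&\le C\int_{B(x,2r)}\big(1+r^{-1}|\tn g|+|\tn g|^2+|\tn g_0|^2\big)\\
&\le Cr^{n-2}(r^2+\sigma(r)).
\end{align*}
Therefore
\begin{equation}\label{eqn:L2}
\int_{B(x,r)}|e|^2\le Ct\,r^{n-2}(r^2+\sigma(r)).
\end{equation}
Since $|e|^n\le C|e|^2$, the choice $r=1$ proves the first assertion.

Now let $g_0$ be continuous, let $x$ range over a compact set, and fix $\tau\in(0,1)$. By (b), the oscillation of $|e|$ on $B(x,\tau\sqrt t)$ is at most $C\tau+o(1)$ as $t\to0$. So \eqref{eqn:L2} with $r=\sqrt t$ gives
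\[
|e|(x)\le C\tau+o(1)+C\tau^{-n/2}\big(t+\sigma(\sqrt t)\big)^{1/2}.
\]
Let $t\to0$ and then $\tau\to0$.
\end{proof}

\section{Scalar curvature lower bounds along the flow}\label{sec:scalar}

For a smooth metric $g$ and $\theta\in(0,1]$, define
\[
\lambda_\theta(g)=\inf_{0\ne u\in C_c^\infty(M)}\frac{\int(4\theta|\nabla u|_g^2+\scal(g)u^2)\,d\vol_g}{\int u^2\,d\vol_g}.
\]
We need the monotonicity of \cite{Per,Cao,Li} on complete manifolds. We prove it with the forward heat equation and the maximum principle. For $\theta=1$, the identity \eqref{eqn:P} below can be found in \cite{Streets,Wang}.

\begin{prop}\label{prop:mono}
Along the flow of Theorem~\ref{thm:CL}, $\lambda_\theta(g(t))$ is non-decreasing on $(0,T]$.
\end{prop}

\begin{proof}
Fix $s>0$. On $[s,T]$ the field $W$ and its derivatives are bounded. Pulling back by the diffeomorphisms generated by $-W$, we may assume that $g(t)$ is a Ricci flow of uniformly bounded geometry on $[s,T]$. All operators in this proof are those of $g(t)$, and $R=\scal(g(t))$.

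Let $\lambda=\lambda_\theta(g(s))$. At time $s$ there is a smooth $w>0$ with
\[
-4\theta\Delta w+Rw=\lambda w.
\]
For compact $M$ this is the first eigenfunction. For non-compact $M$ we use \cite[Theorem 1]{FCS}: a Schr\"odinger operator which is non-negative on $C_c^\infty(M)$ annihilates a positive function. The Harnack and Schauder estimates give $|\nabla^kw|\le C_kw$. So the derivatives of $f_s=-2\log w$ of each positive order are bounded.

Let $f$ solve $\partial_tf=\Delta f$ with $f(s)=f_s$. Precisely, $f=f_s+\phi$, where $\phi$ is the bounded solution of $(\partial_t-\Delta)\phi=\Delta f_s$ with $\phi(s)=0$. By linear parabolic theory, all derivatives of $\phi$ are bounded. Thus
\[
P=R+\theta(2\Delta f-|\nabla f|^2)
\]
is bounded on $M\times[s,T]$, and the equation for $w$ says that $P=\lambda$ at time $s$. With $\Box=\partial_t-\Delta$, the standard evolution equations are
\[
\Box R=2|\Ric|^2,\qquad\Box\Delta f=2\langle\Ric,\nabla^2f\rangle,\qquad\Box|\nabla f|^2=-2|\nabla^2f|^2.
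\]
They give
\begin{equation}\label{eqn:P}
\Box P=2(1-\theta)|\Ric|^2+2\theta|\Ric+\nabla^2f|^2\ge0.
\end{equation}
By the maximum principle, $P\ge\lambda$ on $M\times[s,T]$. For $u\in C_c^\infty(M)$ and $t\in[s,T]$, integration by parts yields
\begin{align*}
\int(4\theta|\nabla u|^2+Ru^2)\,d\vol_{g(t)}&=\int\big(Pu^2+\theta|2\nabla u+u\nabla f|^2\big)\,d\vol_{g(t)}\\
&\ge\lambda\int u^2\,d\vol_{g(t)}.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:preserved}
In Theorem~\ref{thm:CL}, suppose that $\tn g_0\in L^n(M)$ and that $\scal(g_0)\ge\kappa$ in the distributional sense. Then $\scal(g(t))\ge\kappa$ on $M\times(0,T]$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lma:initial} and \ref{lma:cont}, $\rho(g(s),g_0)\to0$ as $s\to0$. By hypothesis, $\scal_{g_0}[u^2]-\kappa\,\vol_{g_0}[u^2]\ge0$. So Lemma~\ref{lma:form} gives numbers $\e(s)\to0$ such that, for all $u\in C_c^\infty(M)$,
\[
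\int(\scal(g(s))-\kappa)u^2\,d\vol_{g(s)}\ge-\e(s)\int\big(|\nabla u|_{g(s)}^2+u^2\big)\,d\vol_{g(s)}.
\]
Fix $\theta\in(0,1]$. As soon as $\e(s)\le4\theta$, this implies $\lambda_\theta(g(s))\ge\kappa-\e(s)$. Proposition~\ref{prop:mono} then gives $\lambda_\theta(g(t))\ge\kappa$ for every $t\in(0,T]$. That is,
\[
\int\big(4\theta|\nabla u|_{g(t)}^2+(\scal(g(t))-\kappa)u^2\big)\,d\vol_{g(t)}\ge0.
\]
Keep $u$ and $t$ fixed and let $\theta\to0$. Since $u$ is arbitrary, $\scal(g(t))\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
Multiply $g_0$ and $h$ by the same large constant, and divide $\kappa$ by it. The measure $|\tn g_0|^nd\vol_h$ is unchanged, finite and absolutely continuous, while the unit balls shrink. So Theorem~\ref{thm:CL} applies. Take $g_i=g(t_i)$ with $t_i\to0$. By (a) and (b), each $g_i$ has bounded curvature derivatives of all orders, and by \cite{CGT} it has positive injectivity radius. The other assertions follow from (a), Lemma~\ref{lma:initial} and Theorem~\ref{thm:preserved}, after undoing the scaling.
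\end{proof}

\section{Positive mass and rigidity}\label{sec:rigid}

We prove Theorems~\ref{thm:PMT} and \ref{thm:torus} together. In the first case, let $\m=m_{\ADM}(g)$, and let $h$ be a constant multiple of the Euclidean metric near infinity. In the second case, let $\m=0$ and let $h$ be flat. In both cases $g$ satisfies Definition~\ref{defn:metric}, and we have the Sobolev inequality
\begin{equation}\label{eqn:Sob}
\|v\|_{L^{2^*}(M)}\le C\|\tn v\|_{L^2(M)}\qquad\text{for }v\in\mathcal H.
\end{equation}
Here $\mathcal H$ is the completion of $C_c^\infty(M)$ under $\|\tn v\|_{L^2}$ in the asymptotically flat case (see \cite[Lemma 3.1]{SY}). On the torus it is the space of $H^1$ functions with mean zero.

By mollifying in finitely many charts and using a partition of unity, we obtain smooth metrics $g_i\Rightarrow g$ which equal $g$ outside a compact set $K$. On the torus we take $K=M$. We are free to enlarge $K$, and constants may depend on it. Let $U$ be the $2$-neighborhood of $K$. Then \eqref{eqn:Sob} gives $\|v\|_{H^1(U)}\le C\|\tn v\|_{L^2}$ on $\mathcal H$.

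The first step bounds the gain in total scalar curvature under a perturbation of $g$.

\begin{prop}\label{prop:mass}
Given $K$ and $\Lambda$, there are $\rho_0,C>0$ with the following property. If $g'$ is smooth, $\Lambda^{-1}h\le g'\le\Lambda h$, $g'=g$ outside $K$, and $\rho:=\rho(g,g')\le\rho_0$, then
\[
(\scal_{g'}-\scal_g)[1]\le\m+C\rho^2.
\]
\end{prop}

\begin{proof}
Write $D=\scal_{g'}-\scal_g$ and $c_n=\frac{4(n-1)}{n-2}$. Choose $\chi\in C_c^\infty(M;[0,1])$ equal to $1$ near $K$, and put
\[
Q(u)=\int\big(c_n|\nabla u|_{g'}^2+\chi\scal(g')u^2\big)\,d\vol_{g'}.
\]
For smooth $u$, the second term contributes $\scal_g[\chi u^2]+D[u^2]\ge D[u^2]$. By Lemma~\ref{lma:form}, for $v\in\mathcal H$,
\[
|D[v]|\le C\rho\|\tn v\|_{L^2},\qquad|D[v^2]|\le C\rho\|\tn v\|_{L^2}^2.
\]
So if $\rho_0$ is small, there is $c>0$ such that, by density, every $v\in\mathcal H$ satisfies $Q(v)\ge c\|\tn v\|^2_{L^2}$ and
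\[
Q(1+v)\ge D[1]-C\rho\|\tn v\|_{L^2}+c\|\tn v\|^2_{L^2}\ge D[1]-C\rho^2.
\]
It remains to find $u\in1+\mathcal H$ with $Q(u)\le\m$.

On the torus, let $u>0$ be the first eigenfunction of $-c_n\Delta_{g'}+\scal(g')$, normalized to have mean $1$. By (II), the metric $u^{4/(n-2)}g'$ does not have positive scalar curvature. So the eigenvalue is non-positive, and $Q(u)\le0$.

In the asymptotically flat case, $Q$ is coercive on $\mathcal H$, so it has a unique minimizer $u$ on $1+\mathcal H$. This function is smooth and solves $c_n\Delta_{g'}u=\chi\scal(g')u$. Since $|u|$ is also a minimizer, $u\ge0$, and then $u>0$ by the strong maximum principle. Near infinity, $u-1$ is harmonic and lies in $L^{2^*}$, so it tends to $0$. Fix $\tau$ with $\frac{n-2}2<\tau<\min(\delta,n-2)$. The function $r^{-\tau}$ is superharmonic for large $r$. The maximum principle and Schauder estimates therefore give $\partial^l(u-1)=O(r^{-\tau-l})$ for $l\le2$.

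Hence $\hat g=u^{4/(n-2)}g'$ is asymptotically flat in $C^2_\tau$. Its scalar curvature is $u^{-4/(n-2)}(1-\chi)\scal(g')$. This is non-negative and integrable, because $g'=g$ where $\chi\ne1$. By (I) and the divergence theorem,
\[
0\le m_{\ADM}(\hat g)=\m-c_n\lim_{r\to\infty}\int_{S_r}\partial_ru\,dS=\m-Q(u).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:Ric}
We have $\m\ge0$. If $\m=0$, then $\Ric_g[S]=0$ for every $S$.
\end{prop}

\begin{proof}
By Lemma~\ref{lma:cont}, $\rho(g,g_i)\to0$, and so $(\scal_{g_i}-\scal_g)[1]\to0$. Taking $g'=g_i$ in Proposition~\ref{prop:mass} gives $\m\ge0$.

Suppose that $\m=0$, and enlarge $K$ to contain the support of $S$. Lowering indices with $g_i$, put
\[
\xi_i=S-\tfrac1{n-2}(\tr_{g_i}S)\,g_i,\qquad\text{so that}\qquad\xi_i-\tfrac12(\tr_{g_i}\xi_i)\,g_i=S.
\]
The tensors $\xi_i$ are bounded in $L^\infty\cap W^{1,n}$. For small $|s|$, consider the metrics $g_{i,s}=g_i+s\xi_i$. By \eqref{eqn:structure}, the first two $s$-derivatives of $(\sA_{g_{i,s}},\sB_{g_{i,s}})$ are supported in $K$ and bounded in $L^n\times L^{n/2}$, uniformly in $i$ and $s$. Therefore $\rho(g_i,g_{i,s})\le C|s|$. Moreover, the first variation formula for the Einstein--Hilbert action at the smooth metric $g_i$ gives
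\[
(\scal_{g_{i,s}}-\scal_{g_i})[1]=-s\Ric_{g_i}[S]+O(s^2),
\]
uniformly in $i$. Apply Proposition~\ref{prop:mass} to $g'=g_{i,s}$ and let $i\to\infty$. We obtain $-s\Ric_g[S]\le Cs^2$ for small $s$ of either sign. Thus $\Ric_g[S]=0$.
\end{proof}

Next we construct flat coordinates. On $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, let $x^1,\dots,x^n$ be the linear coordinates, which are multivalued but have well-defined differentials. In the asymptotically flat case, let them be smooth functions on $M$ which equal the asymptotic coordinates near infinity.

\begin{prop}\label{prop:coord}
If $\m=0$, there are functions $v^a\in W^{2,n}_{\loc}(M)$ and a constant positive definite matrix $(G_{ab})$ such that $\Phi^a=x^a+v^a$ satisfy
\[
g=G_{ab}\,d\Phi^a\otimes d\Phi^b\qquad\text{almost everywhere}.
\]
The functions $\Phi^a$ are smooth wherever $g$ is smooth.
\end{prop}

\begin{proof}
In this proof $\nabla$, $\Delta$ and $\Psi_i$ refer to $g_i$. We choose $v_i^a\in C_c^\infty(M)$ so that $y_i^a=x^a+v_i^a$ satisfies
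\[
\|\Delta y_i^a\|_{L^2}\le1/i.
\]
On the torus, we take $y_i^a$ harmonic. Then $\|dy_i^a\|_{L^2}\le C$ by the Dirichlet principle. In the asymptotically flat case, $\nabla^2x^a=O(r^{-1-\delta})$ near infinity, and hence $\|\nabla^2x^a\|_{L^2}\le C$ uniformly in $i$. The choice is possible because $\Delta C_c^\infty(M)$ is dense in $L^2$. Indeed, a function orthogonal to it is harmonic and in $L^2$. It is constant by Caccioppoli's inequality, and so it is zero.

Let $X_i^a=\nabla y_i^a$ and $E_i=\sum_a\|\nabla X_i^a\|^2_{L^2}<\infty$. We use Kato's inequality together with the Sobolev inequality, applied to $|X_i^a|_{g_i}$ on the torus and to $|dv_i^a|_{g_i}$ otherwise. In both cases,
\begin{equation}\label{eqn:dv}
\|dv_i^a\|^2_{L^{2^*}(M)}\le C(1+E_i).
\end{equation}
Since $\tn X=\nabla X-\Psi_i*X$ and $\Psi_i$ is bounded in $L^n$, it follows that
\begin{equation}\label{eqn:H1}
\|X_i^a\|^2_{H^1(U)}\le C(1+E_i).
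\end{equation}

For $X=\nabla y$, the Bochner formula reads
\[
\mathrm{div}\big(\nabla_XX-(\Delta y)X\big)=|\nabla X|^2+\Ric(g_i)(X,X)-(\Delta y)^2.
\]
Take $y=y_i^a$ and sum over $a$. Near infinity $y_i^a=x^a$ and $\nabla_j\nabla_kx^a=-\Gamma^a_{jk}$. So the $k$-th component of the summed vector field is
\[
\Gamma^k_{jj}-\Gamma^j_{jk}+O(r^{-1-2\delta})=\partial_jg_{jk}-\partial_kg_{jj}+O(r^{-1-2\delta}),
\]
and its flux at infinity is $\m$, as in \cite{Bar}. On the torus there is no boundary term. In both cases,
\[
\sum_a\int\Big(|\nabla X_i^a|_{g_i}^2+\Ric(g_i)(X_i^a,X_i^a)-(\Delta y_i^a)^2\Big)d\vol_{g_i}=\m=0.
\]
By Proposition~\ref{prop:Ric}, $\Ric(g_i)$ vanishes outside $K$, and the Ricci term equals $\sum_a(\Ric_{g_i}-\Ric_g)[X_i^a\otimes X_i^a]$. Lemma~\ref{lma:form} and \eqref{eqn:H1} now give
\[
E_i\le C\rho(g,g_i)(1+E_i)+Ci^{-2}.
\]
Hence $E_i\to0$.

We have $\tn dy_i^a=\nabla dy_i^a+\Psi_i*dy_i^a$. With \eqref{eqn:dv}, this bounds $dy_i^a$ in $H^1_{\loc}$. After subtracting constants and passing to a subsequence, $v_i^a\to v^a$ weakly in $W^{2,2}_{\loc}$ and strongly in $H^1_{\loc}$. Since $\Psi_i\to\Psi$ in $L^2_{\loc}$, the limit $\Phi^a=x^a+v^a$ satisfies
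\begin{equation}\label{eqn:parallel}
\tn_j\tn_k\Phi^a=\Psi^l_{jk}\,\partial_l\Phi^a.
\end{equation}
The functions $g_i^{-1}(dy_i^a,dy_i^b)$ converge in $L^1_{\loc}$ to $G^{ab}:=g^{-1}(d\Phi^a,d\Phi^b)$. Their differentials tend to $0$ in $L^1_{\loc}$, because $E_i\to0$. So each $G^{ab}$ is constant.

The matrix $(G^{ab})$ is positive definite. In the asymptotically flat case, \eqref{eqn:dv} gives $dv^a\in L^{2^*}(M)$. Since $g^{-1}(dx^a,dx^b)\to\delta^{ab}$ on an end of infinite volume, $G^{ab}=\delta^{ab}$. On the torus, $d\Phi^a$ has the same mean as $dx^a$, so no non-trivial linear combination of the $d\Phi^a$ vanishes identically.

Thus the $d\Phi^a$ form a coframe almost everywhere, and $g=G_{ab}\,d\Phi^a\otimes d\Phi^b$ with $(G_{ab})=(G^{ab})^{-1}$. In particular $d\Phi^a$ is bounded. Then \eqref{eqn:parallel} gives $v^a\in W^{2,n}_{\loc}$, and by iteration it gives smoothness wherever $g$ is smooth.
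\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:PMT} and \ref{thm:torus}]
The mass inequality is part of Proposition~\ref{prop:Ric}, so assume that $\m=0$. Let $N$ be $\mathbb R^n$ or $\mathbb T^n$, respectively, with the flat metric $G=G_{ab}\,dx^a\otimes dx^b$. Proposition~\ref{prop:coord} gives a Lipschitz map $\Phi:M\to N$ with $\Phi^*G=g$. Where $g$ is smooth, $\Phi$ is a smooth local isometry, so $g$ is flat there.

We show that $\Phi$ is a bi-Lipschitz homeomorphism. Mollify the functions $v^a$ at scale $\e$ in finitely many charts covering $K$, and patch with a partition of unity, leaving them unchanged near infinity. This gives smooth maps $\Phi_\e$ which converge uniformly to $\Phi$.

Let $p$ lie in the compact region where $\Phi$ was changed, and work in a chart around $p$. Since $\Phi$ is Lipschitz, $d\Phi_\e(p)$ differs by $O(\e)$ from a weighted average of $d\Phi$ over $B=B(p,C\e)$, with weight at most $C\e^{-n}$. By Poincar\'e's inequality,
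\[
\fint_B|d\Phi(q)-d\Phi_\e(p)|\,dq\le C\|\tn d\Phi\|_{L^n(B)}+C\e.
\]
The right side tends to $0$ uniformly in $p$. So $d\Phi_\e(p)$ is close to $d\Phi(q)$ for some $q\in B$ at which $\Lambda^{-1}h\le\Phi^*G\le\Lambda h$. For small $\e$, it follows that
\[
(2\Lambda)^{-1}h\le\Phi_\e^*G\le2\Lambda h\qquad\text{on }M.
\]
Hence $\Phi_\e$ is a local isometry from the complete manifold $(M,\Phi_\e^*G)$ to $N$, and so it is a covering map. It has one sheet, because either $N$ is simply connected or $\Phi_\e$ is homotopic to the identity of $\mathbb T^n$. Thus the maps $\Phi_\e$ are uniformly bi-Lipschitz diffeomorphisms. In particular $M$ is diffeomorphic to $N$, and the uniform limit $\Phi$ is a bi-Lipschitz homeomorphism.

Finally, $u\mapsto u\circ\Phi$ is a bijection from $\mathrm{Lip}(N)$ to $\mathrm{Lip}(M)$. Since $\Phi^*G=g$ almost everywhere, the chain rule and the change of variables formula give $\|\nabla(u\circ\Phi)\|_{L^p(M,g)}=\|\nabla u\|_{L^p(N,G)}$. Therefore
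\[
d_{g,p}(x,y)=d_{G,p}(\Phi(x),\Phi(y))
\]
for every $p>n$. Letting $p\to\infty$ shows that $\Phi$ is an isometry from $(M,d_g)$ onto $(N,d_G)$.
\end{proof}

\end{document}
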